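\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{H_{\textup{H}}}
\newcommand{\HdR}{H_{\textup{dR}}}
\newcommand{\Spin}{\textup{Spin}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{A short computation of the de Rham cohomology rings\\ of $BG_2$ and $B\Spin(n)$ in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The classifying stack of a smooth affine group $G$ over a field $k$ has a Hodge cohomology ring $\HH^*(BG/k)=\bigoplus_{i,j}H^i(BG,\Omega^j)$, graded by $i+j$, and a de Rham cohomology ring $\HdR^*(BG/k)$. Totaro \cite{Tot} identified the first with $H^*(G,O(\g))$, the cohomology of $G$ with coefficients in the polynomial functions on its Lie algebra. For a split reductive group and $k=\F_p$, he proved that both rings agree with $H^*(BG_{\mathbb C},\F_p)$ unless $p$ is a torsion prime of $G$. At a torsion prime the de Rham groups are at least as large as the singular ones \cite{KP}, and they can be larger \cite[Theorem 12.1]{Tot}.

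From now on $k$ has characteristic $2$. Totaro showed that $\HH^*(BSO(n)/k)=k[u_2,\dots,u_n]$. Primozic \cite{Pri} treated the split groups in the table below. For each of them he proved that the Hodge spectral sequence degenerates and that the Hodge and de Rham cohomology rings are as listed. Subscripts give degrees.
\begin{equation}\label{table}
\begin{array}{l|l}
G_2 & k[y_4,y_6,y_7]\\
\Spin(7) & k[y_4,y_6,y_7,y_8]\\
\Spin(8) & k[y_4,y_6,y_7,y_8,y_8']\\
\Spin(9) & k[y_4,y_6,y_7,y_8,y_{16}]\\
\Spin(10) & k[y_4,y_6,y_7,y_8,y_{10},y_{32}]/(y_7y_{10})\\
\Spin(11) & k[y_4,y_6,y_7,y_8,y_{10},y_{11},y_{32}]/(y_7y_{10}+y_6y_{11})
\end{array}
\end{equation}
His proof takes the groups one at a time. It starts from the ring $O(\g)^G$, builds a model for the spectral sequence of a fibration $G/P\to BP\to BG$, and applies Zeeman's comparison theorem. Chua \cite{Chua} used the spectral sequence of the extension $\mu_2\to\Spin(n)\to SO(n)$ to give an algorithm for the mod $2$ prismatic cohomology of $B\Spin(n)$, with explicit results for $n\le13$ and a conjecture for general $n$.

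We give a shorter proof of \eqref{table}, in which one argument handles all the spin groups. The image of $\g=\mathfrak{spin}(n)$ in $\so(n)$ is the hyperplane $\m=\{u_2=0\}$. So $O(\g)=O(\m)[x]$, and the group moves $x$ by translations. In characteristic $2$ it also moves $x^{2^i}$ by translations. The modules $M_i$ of polynomials of degree less than $2^i$ in $x$ therefore fit into exact sequences
\[
0\to M_i\to M_{i+1}\to M_i\to0 .
\]
Each sequence imposes one relation $\theta_i$ on the cohomology, until one of them yields an invariant polynomial $\zeta$ instead. The result, valid for every $n\ge7$, is
\[
\HdR^*(B\Spin(n)/k)\cong\HH^*(B\Spin(n)/k)\cong k[u_3,\dots,u_n,\zeta]/(\theta_0,\dots,\theta_{h-1}),
\]
with $h$ and the $\theta_i$ given by closed formulas (Theorem \ref{spin}). The only earlier calculation that enters is Totaro's for $SO(n)$, which \cite{Pri} also uses for $n=10,11$. We find the Hodge cohomology of $B\Spin(n)$ without flag varieties, spectral sequence calculations, or prior knowledge of $O(\g)^G$. For $G_2$ we keep Primozic's spectral sequence and his first steps in it. One identity of Poincar\'e series then replaces the model and the comparison theorem, and no Chevalley restriction theorem is needed.

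The form of the answer follows Quillen's theorem on $H^*(B\Spin(n)_{\mathbb C},\F_2)$ \cite{Qui}, of which Tanania \cite{Tan} has given a motivic version. The dimension count and the Dickson invariants that we use to go beyond $n=11$ are also adapted from Quillen. His relations come from Steenrod squares. Such operations now exist in de Rham cohomology \cite{Sca}, but here it is enough to square a $1$-cocycle. The use of subgroups of $O(2)^r$ to detect classes comes from \cite{Tot} and \cite{Pri}.

\section{Preliminaries}

Cohomology of an algebraic group means rational cohomology \cite[I.4]{Jan}. All the cohomology rings below are commutative, and their formation commutes with extension of $k$. For a smooth affine group $G$, Totaro \cite[Corollary 2.2]{Tot} gives natural isomorphisms
\begin{equation}\label{bott}
H^{a+b}(BG,\Omega^b)\cong H^a(G,S^b(\g^*)).
\end{equation}
They are induced by algebra maps from $\Omega^*$ and $S(\g^*)$ to a Koszul complex, so they identify the rings $\HH^*(BG/k)$ and $H^*(G,O(\g))$. We say that the classes in \eqref{bott} have \emph{bidegree} $(a,b)$. Their degree is $a+2b$. If a diagonalizable normal subgroup scheme $Z\subset G$ acts trivially on a $G$-module $M$, then by \cite[I.6.8]{Jan}
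\begin{equation}\label{diag}
H^*(G,M)=H^*(G/Z,M).
\end{equation}

Let $n\ge7$ and $r=\lfloor n/2\rfloor$. We write $SO(n)$ for the smooth connected split group. Its diagonal torus $T_0$ has coordinate characters $\varepsilon_1,\dots,\varepsilon_r$, with differentials $t_1,\dots,t_r$. Using the inclusions $O(2)^r\subset O(2r)\subset SO(2r+1)$, put $N=O(2)^r\cap SO(n)$ and $E=N/T_0$. The elements of $E$ are the subsets $I\subset\{1,\dots,r\}$, with $|I|$ even if $n$ is even. The element $I$ changes the sign of $\varepsilon_j$ for $j\in I$, so it acts trivially on $O(\tor_0)=k[t_1,\dots,t_r]$. By \eqref{diag},
\[
H^0(N,O(\tor_0))=O(\tor_0),\qquad H^1(N,O(\tor_0))=\operatorname{Hom}(E,O(\tor_0)).
\]
Let $e_a$ denote the $a$th elementary symmetric polynomial. Our main input is \cite[Theorem 11.1]{Tot}, together with the formulas from \cite[Lemma 11.4 and its proof]{Tot}.

\begin{theorem}[Totaro]\label{so}
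The Hodge spectral sequence of $BSO(n)$ degenerates, and
\[
\HH^*(BSO(n)/k)=k[u_2,\dots,u_n],
\]
where $u_{2a}$ has bidegree $(0,a)$ and $u_{2a+1}$ has bidegree $(1,a)$. The generators for $SO(2r)$ are restricted from $SO(2r+1)$. The restrictions to $N$ are
\[
u_{2a}\longmapsto e_a(t_1,\dots,t_r),\qquad
u_{2a+1}\longmapsto\Big(I\mapsto\sum_{j\in I}t_j\,e_{a-1}(t_1,\dots,\widehat{t_j},\dots,t_r)\Big).
\]
\end{theorem}

The last formula is usually written with classes $s_j\in H^1(E,k)$, where $s_j(I)=1$ if $j\in I$ and $s_j(I)=0$ otherwise. We keep the name $u_j$ for any pullback of $u_j$.

We will apply these formulas in the domain
\[
D=k[t_1,\dots,t_r]/(t_1+\dots+t_r).
\]
Since $r\ge3$, the elements $0,t_1,\dots,t_r$ of $D$ are distinct. The following fact is well known.

\begin{lemma}\label{inv}
The elements $e_2,\dots,e_r\in D$ are algebraically independent and generate $D^{S_r}$.
\end{lemma}

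\begin{proof}
The $t_j$ are the roots of $X^r+e_2X^{r-2}+\dots+e_r$. So $D$, which has dimension $r-1$, is integral over $k[e_2,\dots,e_r]$, and this subring is a polynomial ring. The extension of fraction fields has degree at most $r!$ and $S_r$ acts faithfully on it, so it is Galois with group $S_r$. An invariant element of $D$ thus lies in $k(e_2,\dots,e_r)$, and by integrality in $k[e_2,\dots,e_r]$.
\end{proof}

The next statement is needed only for $G_2$. The spectral sequence is \cite[Proposition 9.3]{Tot}. The description of its fiber term combines \cite{Sri} with \cite{Che,Dem}.

\begin{proposition}\label{ss}
Let $P$ be a parabolic subgroup of a split reductive group $G$, with Levi subgroup $L$. There is a first quadrant spectral sequence of algebras
\[
E_2^{i,j}=\HH^i(BG/k)\otimes\HH^j((G/P)/k)\Rightarrow\HH^{i+j}(BL/k)
\]
whose edge map on the row $j=0$ is restriction to $L$. Moreover $\HH^*((G/P)/k)\cong H^*(G_{\mathbb C}/P_{\mathbb C},k)$ as graded rings.
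\end{proposition}

Finally, we record how to pass from Hodge to de Rham cohomology.

\begin{lemma}\label{dr}
Let $G$ be a smooth affine group with a homomorphism to $SO(n)$.
\begin{enumerate}
\item[(1)] If $\HH^*(BG/k)$ is generated by the $u_j$ and by classes of bidegrees $(0,b)$, then the Hodge spectral sequence of $BG$ degenerates at $E_1$.
\item[(2)] If in addition $\HH^*(BG/k)$ has a presentation whose generators and relations have bidegrees $(a,b)$ with $a\le1$, then $\HdR^*(BG/k)\cong\HH^*(BG/k)$ as graded rings.
\end{enumerate}
\end{lemma}

\begin{proof}
The differential $d_l$ is a derivation of bidegree $(1-2l,l)$. It kills classes of bidegree $(0,b)$ by \eqref{bott}, and it kills the $u_j$ by Theorem \ref{so}. This gives (1).

For the Hodge filtration $F$ we now have $\operatorname{gr}_F^b\HdR^{a+2b}=H^a(G,S^b(\g^*))$, which is zero for $a<0$. Hence $F^{b+1}\HdR^{a+2b}=0$ for $a\le1$. Lift each generator of bidegree $(a,b)$ to $F^b\HdR^{a+2b}$. A relation of bidegree $(a,b)$, evaluated on the lifts, lies in $F^{b+1}\HdR^{a+2b}=0$. The lifts therefore define a ring map $\HH^*\to\HdR^*$. It induces the identity on associated graded rings, so it is bijective.
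\end{proof}

\section{$G_2$}

Let $G$ be the split group of type $G_2$, with split maximal torus $T$. The action on the octonions of trace zero embeds $G$ in $SO(7)$. The nonzero weights are the six short roots, so in a suitable basis $T\subset T_0$ is the kernel of $\varepsilon_1+\varepsilon_2+\varepsilon_3$. Thus $O(\tor)=D$ with $r=3$. The Weyl group is $S_3\times\{\pm1\}$.

\begin{theorem}\label{g2}
The Hodge spectral sequence of $BG$ degenerates at $E_1$, and
\[
\HdR^*(BG/k)\cong\HH^*(BG/k)=k[u_4,u_6,u_7],
\]
where $u_4\in H^2(BG,\Omega^2)$, $u_6\in H^3(BG,\Omega^3)$ and $u_7\in H^4(BG,\Omega^3)$.
\end{theorem}

\begin{proof}
Put $C=\HH^*(BG/k)$. Let $P$ be the parabolic subgroup for which $G_{\mathbb C}/P_{\mathbb C}$ is a quadric of dimension $5$. Its Levi subgroup $L$ has roots $\pm(\varepsilon_2-\varepsilon_3)$. The corresponding reflection exchanges the basis $\varepsilon_2,\varepsilon_3$ of the character lattice, so $L\cong GL(2)$. By \cite[Theorem 4.1]{Tot}, $\HH^*(BL/k)$ is the polynomial ring $k[c_1,c_2]$ on the trace and the determinant, which embeds in $\HH^*(BT/k)=D$. Proposition \ref{ss} reads
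\[
E_2=C\otimes k[v,w]/(v^3,w^2)\Rightarrow k[c_1,c_2],\qquad |v|=2,\quad |w|=6,\quad |c_i|=2i.
\]
The image of $C$ in $D$ lies in $D^{S_3}=k[e_2,e_3]$, and $u_4,u_6$ map to $e_2,e_3$. So the bottom row of $E_\infty$ is the polynomial ring $k[u_4,u_6]$.

In particular $E_\infty^{2,0}=0$, and $v$ must survive to account for $c_1$. Thus no nonzero differential leaves the rows $j\le4$. It follows that $C^3=E_\infty^{3,0}=0$ and $C^5=E_\infty^{5,0}=0$, so $d_lw=0$ for $l<7$. Put $y=d_7w\in C^7$. Then $E_7=E_2$ and
\[
E_8=\big(C/(y)\ \oplus\ \operatorname{Ann}_C(y)\,w\big)\otimes k[v]/(v^3).
\]
Later differentials vanish on the rows $j\le6$ and commute with multiplication by $v$. Hence $E_8=E_\infty$ and $C/(y)=k[u_4,u_6]$. The summand $C/(y)\otimes k[v]/(v^3)$ has Poincar\'e series
\[
\frac{1+z^2+z^4}{(1-z^4)(1-z^6)}=\frac1{(1-z^2)(1-z^4)},
\]
which is already that of $k[c_1,c_2]$. So $\operatorname{Ann}_C(y)=0$, and $C$ is the polynomial ring $k[u_4,u_6,y]$.

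To replace $y$ by $u_7$ we need only know that $u_7\ne0$ in $C$. Let $N'$ be the preimage of $\{\pm1\}$ in the normalizer of $T$. It preserves each of the three planes with weights $\pm\varepsilon_j$, so $N'\subset N$, and $-1$ maps to $\{1,2,3\}\in E$. By Theorem \ref{so}, the image of $u_7$ in $H^1(N',D)=\operatorname{Hom}(\{\pm1\},D)$ sends $-1$ to $3t_1t_2t_3\ne0$. Lemma \ref{dr} finishes the proof.
\end{proof}

\begin{corollary}\label{g2forms}
Every $k$-form of $G_2$ has the same Hodge cohomology ring as the split form.
\end{corollary}

\begin{proof}
Let $C$ be this ring and $C_+$ its ideal of elements of positive degree. Extending $k$ changes the Poincar\'e series of neither $C$ nor $C_+/C_+^2$. So $C$ has generators of degrees $4,6,7$, and its Poincar\'e series shows that they satisfy no relation.
\end{proof}

\section{Spin groups}

Let $G$ be the split group $\Spin(n)$, with $n\ge7$ and $r=\lfloor n/2\rfloor$. Put
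\[
R=k[u_3,\dots,u_n],\qquad
h=\begin{cases}r-2&\text{if $4$ divides $n$,}\\ r-1&\text{otherwise.}\end{cases}
\]
With the convention that $u_j=0$ for $j>n$, define $q_m$ and $\theta_i$ in $R$ by
\begin{equation}\label{series}
\sum_{m\ge1}q_mX^m=\frac{u_3X+u_5X^2+u_7X^3+\cdots}{1+u_4X^2+u_6X^3+\cdots},\qquad\theta_i=q_{2^i}.
\end{equation}
The element $\theta_i$ has bidegree $(1,2^i)$.

\begin{theorem}\label{spin}
The Hodge spectral sequence of $BG$ degenerates at $E_1$, and
\[
\HdR^*(BG/k)\cong\HH^*(BG/k)=R[\zeta]/(\theta_0,\dots,\theta_{h-1}),
\]
where $\zeta$ has bidegree $(0,2^h)$, hence degree $2^{h+1}$. For $7\le n\le11$ this is the ring listed in \eqref{table}.
\end{theorem}

The proof uses three lemmas. The first concerns only the polynomials \eqref{series}. We check it here in the range of \eqref{table}, and for all $n$ after the proof of the theorem.

\begin{lemma}\label{reg}
The sequence $\theta_0,\dots,\theta_{h-1}$ is regular in $R$, and the ideal it generates contains $\theta_h$.
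\end{lemma}

\begin{proof}[Proof for $n\le11$]
Let $U$ be the denominator in \eqref{series}, and write $U^{-1}=\sum b_mX^m$. Then $b_1=0$, $b_2=u_4$, $b_3=u_6$ and $b_5=u_{10}$. The identity $U^{-1}=U\sum b_m^2X^{2m}$ gives $b_{11}=u_6f$ and $b_{13}=u_{10}f$, where $f=b_4^2+u_6u_{10}$. Hence
\[
\theta_0=u_3,\qquad\theta_1=u_5,\qquad\theta_2=u_9+u_4u_5+u_3u_6,
\]
and modulo $(\theta_0,\theta_1,\theta_2)=(u_3,u_5,u_9)$,
\[
\theta_3\equiv u_7u_{10}+u_6u_{11},\qquad\theta_4\equiv u_7b_{13}+u_{11}b_{11}\equiv f\theta_3 .
\]
For $n=7,8$ we have $h=2$ and $\theta_2\in(u_3,u_5)$. For $n=9$ we have $h=3$ and $\theta_3\equiv0$. For $n=10,11$ we have $h=4$, and $\theta_3$ is nonzero in the domain $R/(u_3,u_5,u_9)$. The lemma follows in each case.
\end{proof}

The kernel $\mu_2$ of $\pi\colon G\to SO(n)$ is central, so $SO(n)$ acts on $\g$. Write $H^*(M)$ for $H^*(SO(n),M)$. By \eqref{bott} and \eqref{diag},
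\[
\HH^*(BG/k)=H^*(O(\g)).
\]
The maximal torus $T=\pi^{-1}(T_0)$ has the character $\lambda=\frac12(\varepsilon_1+\dots+\varepsilon_r)$, which is nontrivial on $\mu_2$. Choose a linear form $x$ on $\g$ that extends $d\lambda\in\tor^*$. Let $\m\subset\so(n)$ be the image of $d\pi$, and regard $O(\m)$ as a subring of $O(\g)$. Below, $g$ denotes a point of $SO(n)$ with values in any $k$-algebra.

\begin{lemma}\label{hyper}
The ring $O(\g)$ is the polynomial ring $O(\m)[x]$, and the cocycle $c(g)=gx-x$ takes values in $\m^*$. Moreover $\m=\{u_2=0\}$ and $H^*(O(\m))=R$.
\end{lemma}

\begin{proof}
The kernel of $d\pi$ is the line $\operatorname{Lie}(\mu_2)$. The group acts trivially on this line and $x$ is nonzero on it, which gives the first sentence. It also shows that $\m$ is a hyperplane. The linear form $u_2\circ d\pi$ is $T$-invariant, so it vanishes on the root spaces. On $\tor$ it equals $d(2\lambda)=0$. Therefore $\m=\{u_2=0\}$, and
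\[
0\to O(\so(n))\xrightarrow{\ u_2\ }O(\so(n))\to O(\m)\to0
\]
is exact. By Theorem \ref{so}, multiplication by $u_2$ is injective on $H^*(O(\so(n)))$ with cokernel $R$.
\end{proof}

\begin{lemma}\label{class}
For every $i\ge0$, the cocycle $c(g)^{2^i}=g(x^{2^i})-x^{2^i}$ represents $\theta_i\in H^1(O(\m))$.
\end{lemma}

\begin{proof}
Restrict the group to $N$ and the functions to $\m\cap\tor_0=\operatorname{Spec}D$. This gives a ring map
\[
\rho\colon R\to H^*(N,D)=H^*(E,D).
\]
By Theorem \ref{so} and Lemma \ref{inv}, $\rho$ identifies $A=H^0(O(\m))=k[u_4,u_6,\dots,u_{2r}]$ with $D^{S_r}$. It sends the denominator in \eqref{series} to $\prod_l(1+t_lX)$, and the numerator to $I\mapsto\sum_{j\in I}t_jX\prod_{l\ne j}(1+t_lX)$. Dividing, we get
\begin{equation}\label{power}
\rho(q_m)(I)=\sum_{j\in I}t_j^m,\qquad\text{so}\qquad\rho(\theta_i)(I)=t_I^{2^i},\quad\text{where }t_I=\sum_{j\in I}t_j .
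\end{equation}
On the other hand, $I$ sends $\lambda$ to $\lambda-\sum_{j\in I}\varepsilon_j$. So $c$ restricts to $I\mapsto t_I$, and $c^{2^i}$ restricts to $\rho(\theta_i)$.

It remains to see that $\rho$ is injective on $H^1(O(\m))$. Put $s=\lfloor(n-1)/2\rfloor$. This $A$-module has basis $u_3,u_5,\dots,u_{2s+1}$, and by \eqref{series} a unitriangular change turns that basis into $q_1,\dots,q_s$. Suppose that $\rho(\sum_{m=1}^sa_mq_m)=0$ with $a_m\in A$, and put $p(X)=\sum_{m=1}^sa_mX^m\in D[X]$. By \eqref{power}, $\sum_{j\in I}p(t_j)=0$ for all $I\in E$. If $n$ is odd, $p$ vanishes at $0,t_1,\dots,t_r$. If $n$ is even, $p(t_1)=\dots=p(t_r)$. In both cases $p$ takes one value at $s+1$ distinct elements of the domain $D$. So $p$ is constant, and all the $a_m$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spin}]
Let $M_i\subset O(\m)[x]$ be the submodule of polynomials of degree less than $2^i$ in $x$. An element of $M_{i+1}$ is uniquely $a+bx^{2^i}$ with $a,b\in M_i$, and
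\[
g(a+bx^{2^i})=\big(ga+c(g)^{2^i}gb\big)+(gb)\,x^{2^i}.
\]
So the map $a+bx^{2^i}\mapsto b$ is equivariant as well as $O(\m)$-linear, and gives an exact sequence
\begin{equation}\label{key}
0\to M_i\to M_{i+1}\to M_i\to0 .
\end{equation}
The connecting map $\delta_i\colon H^*(M_i)\to H^{*+1}(M_i)$ is linear over $R=H^*(O(\m))$. Since $x^{2^i}$ lifts $1$, Lemma \ref{class} says that $\delta_i(1)=\theta_i\cdot1$.

We claim that for $0\le i\le h$ the inclusion $O(\m)=M_0\subset M_i$ induces an isomorphism
\[
R/(\theta_0,\dots,\theta_{i-1})\cong H^*(M_i).
\]
The case $i=0$ is Lemma \ref{hyper}. If the claim holds for some $i<h$, then $\delta_i$ is multiplication by $\theta_i$, which is injective by Lemma \ref{reg}. The long exact sequence of \eqref{key} identifies $H^*(M_{i+1})$ with the cokernel of $\delta_i$, and this is the claim for $i+1$.

For $i=h$, Lemma \ref{reg} gives $\delta_h(1)=0$. So $1$ lifts to an invariant polynomial $\zeta\in x^{2^h}+M_h$. Passing to a homogeneous component, we may assume that $\zeta\in S^{2^h}(\g^*)$. As $\zeta$ is monic in $x$, division with remainder gives a decomposition of $SO(n)$-modules $O(\g)=\bigoplus_{j\ge0}M_h\zeta^j$. Hence
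\[
H^*(O(\g))=\bigoplus_{j\ge0}H^*(M_h)\,\zeta^j .
\]
In other words, the natural ring map $R[\zeta]\to H^*(O(\g))$ is onto, with kernel $(\theta_0,\dots,\theta_{h-1})$.

Lemma \ref{dr} gives the degeneration and the de Rham cohomology ring. For $n=7,8,9,10,11$ the degree of $\zeta$ is $8,8,16,32,32$ respectively, and the values of $\theta_0,\dots,\theta_3$ found above give the rings in \eqref{table}.
\end{proof}

The proof of \eqref{table} is now complete. The next argument is needed only for $n\ge12$.

\begin{proof}[Proof of Lemma \ref{reg} for all $n$]
We use $\rho$ and $A=D^{S_r}$ from the proof of Lemma \ref{class}. Consider the $\F_2$-vector space $V=\{t_I:I\in E\}\subset D$. We have $t_I=0$ only for $I=\emptyset$ and $I=\{1,\dots,r\}$, so $\dim V=h$. There is an identity
\[
\Phi_V(X):=\prod_{v\in V}(X+v)=X^{2^h}+\sum_{i<h}a_iX^{2^i},
\]
as one sees by induction from $\Phi_{W\oplus\F_2v}(X)=\Phi_W(X)^2+\Phi_W(v)\Phi_W(X)$. Since $S_r$ preserves $V$, the $a_i$ lie in $A$. By \eqref{power}, $\rho$ sends $\theta_h+\sum_{i<h}a_i\theta_i$ to $I\mapsto\Phi_V(t_I)=0$. As $\rho$ is injective on $H^1$, we get $\theta_h=\sum_{i<h}a_i\theta_i$.

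For regularity we may take $k$ algebraically closed. The $\theta_i$ are homogeneous of positive degree in a polynomial ring, so it suffices to show that $\theta_0=\dots=\theta_{h-1}=0$ defines a locus of codimension at least $h$. We may check this on the finite cover $\operatorname{Spec}(D\otimes_AR)=\operatorname{Spec}D\times\mathbb A^s$ of $\operatorname{Spec}R$, where $\mathbb A^s$ has coordinates $u_3,u_5,\dots,u_{2s+1}$.

For a $k$-point $\tau$ of $\operatorname{Spec}D$, let $d$ be the $\F_2$-dimension of $V(\tau)=\{v(\tau):v\in V\}\subset k$. Then $h-d$ independent elements of $V$ vanish at $\tau$. These linear forms are defined over $\F_2$, so they are also independent over $k$. Thus the points with a given $d$ lie in finitely many linear subspaces of codimension $h-d$. Over $\tau$, each $\theta_i$ is a linear form $\theta_i(\tau)$ on $\mathbb A^s$. Suppose that $\sum_{i<d}\alpha_i\theta_i(\tau)=0$ with $\alpha_i\in k$. Substituting $\rho(u_{2a+1})(I)(\tau)$ for $u_{2a+1}$ and using \eqref{power}, we find that $\sum_{i<d}\alpha_iX^{2^i}$ vanishes at all $2^d$ elements of $V(\tau)$. So the $\alpha_i$ are zero. The fiber of our locus over $\tau$ therefore has codimension at least $d$, and the locus has codimension at least $(h-d)+d=h$.
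\end{proof}

\begin{corollary}
For $n\ge7$, every $k$-form $G'$ of $\Spin(n)$ has the same Hodge cohomology ring as the split form.
\end{corollary}

\begin{proof}
For $n\le9$ the ring is polynomial, and the proof of Corollary \ref{g2forms} applies. Let $n\ge10$ and $C=\HH^*(BG'/k)$. Over a separable closure $k_s$, identify $C\otimes k_s$ with $\HH^*(BG/k)\otimes k_s$. The two Galois actions on this ring differ by automorphisms of $G_{k_s}$. Over an algebraic closure, any such automorphism covers conjugation by an element of $SO(2r+1)$, taken in $O(2r)$ if $n$ is even. It fixes the $u_j$, because they are pulled back from $BSO(2r+1)$. So the $u_j$ lie in $C$.

Choose $\zeta'\in C$ of bidegree $(0,2^h)$ outside the subalgebra generated by the $u_j$. Then $\zeta'$ is a nonzero scalar multiple of $\zeta$ plus a polynomial in the $u_j$. The map $R[\zeta']/(\theta_0,\dots,\theta_{h-1})\to C$ is thus an isomorphism over $k_s$, and hence over $k$.
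\end{proof}

\begin{remark}
We also recover the comparison with topology made in \cite{Pri}. Take $k=\F_2$. For $G_2$ and for $7\le n\le10$, the rings in \eqref{table} are the known rings $H^*(BG_{\mathbb C},\F_2)$ \cite[Corollary VII.6.3]{MT}, \cite{Qui}. For $n=11$, let $p(z)$ be the Poincar\'e series of $R/(\theta_0,\dots,\theta_3)$. The de Rham cohomology has series $p(z)/(1-z^{32})$, and Quillen's ring has series $p(z)(1-z^{33})/(1-z^{64})$. The difference is $p(z)(z^{32}+z^{33})/(1-z^{64})$, which has nonnegative coefficients and begins in degree $32$.
\end{remark}

\end{document}
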